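\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\rule{2mm}{2mm}}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\RR}{\mathcal R}
\newcommand{\pathR}{\mathrm{I\!R}}
\newcommand{\D}{\mathrm{I\!D}}
\newcommand{\1}{\mathbf 1}
\newcommand{\Ric}{\mathrm{Ric}^{\#}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Image}{\operatorname{Image}}

\begin{document}
\title{$H$-two-vectors on path spaces:\\ the curvature term as a covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Elworthy and Li which describes the $H$-two-vectors on the path space of a compact Riemannian manifold. The derivative of the It\^o map is its conditional mean plus a transported martingale. The conditional covariance of two such derivatives is therefore given by a bracket, and by the Gauss equation the skew part of that bracket is the curvature. No decomposition of the noise is needed. The argument also describes the $H$-$q$-vectors for every $q$, and shows that exterior differentiation of cylindrical one-forms is closable.
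\end{abstract}

\section{Introduction}

{\bf Background.} Let $M$ be a compact smooth Riemannian manifold. Write $C_{x_0}$ for the space of continuous paths $\sigma:[0,T]\to M$ with $\sigma_0=x_0$, and $\mu$ for the law of Brownian motion from $x_0$. Functions on $C_{x_0}$ are differentiated along the Bismut tangent spaces $\HH_\sigma$, see Bismut \cite{Bismut} and Driver \cite{Driver92}. On flat Wiener space Shigekawa \cite{Shigekawa} built an $L^2$ Hodge theory on the exterior powers of these spaces. When there is curvature, brackets of sections of $\HH$ can leave $\HH$, see Cruzeiro--Malliavin \cite{CM}, and that construction breaks down.

Elworthy--Li \cite{EL00,EL08} replaced $\wedge^q\HH_\sigma$ by the image $\HH^q_\sigma$ of $\overline{\wedge^qT\I}_\sigma$. Here $\I$ is the It\^o map of a suitable stochastic differential equation, and the bar denotes expectation given $\I=\sigma$. They obtained a Hodge decomposition for one-forms, whose harmonic part was later shown to vanish by Elworthy--Yang \cite{EYang}. For a survey see \cite{ICM}.

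The theory rests on the identification of $\HH^2$, announced in \cite{EL00} and proved in \cite[\S4]{EL08}. We know of no other proof. It starts from the theorem of Elworthy--Yor \cite{EYor} and Elworthy--LeJan--Li \cite{ELL} which splits the noise, by a parallel translation in an auxiliary bundle, into two independent Brownian motions, one of them generating the $\sigma$-algebra of the solution. It also quotes the case $q=1$ and an expression for the Weitzenb\"ock curvature. Two stochastic equations are then derived for a two-vector $u_{s,t}$, one for $s<t$ and one for $s=t$. Each is filtered, and the resulting system is solved. A compactness argument is used to invert the solution operator.

\medskip
{\bf Main Results.} We prove the whole of that identification, Theorem \ref{main} below. Its central assertion is
\begin{equation}\label{intro}
\overline{\wedge^2T\I}=(\1+Q)\wedge^2\overline{T\I},
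\quad\hbox{or equivalently}\quad
\overline{\wedge^2T\I}-\wedge^2\overline{T\I}=\pathR\;\overline{\wedge^2T\I},
\end{equation}
for explicit operators $Q$ and $\pathR$ made from the curvature of $M$. In \cite{EL08} the second form is deduced from the first. We prove it directly, by observing that its left hand side is a conditional covariance. One application of the product rule for martingales computes this covariance at all pairs of times.

Only one fact about the conditioning is then needed: an It\^o integral in the directions which do not move the solution has conditional mean zero. This takes a few lines from Girsanov's theorem. Thus the splitting of the noise, the two filtered equations and the compactness argument are all dispensed with, and the case $q=1$ comes out on the way. Apart from textbook stochastic calculus, as in Ikeda--Watanabe \cite{IW}, we quote only the linearised equation for $T\I$. No result of \cite{EL08}, \cite{ELL} or \cite{EYor} is assumed.

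Several ingredients are due to others. The operators $Q$ and $\pathR$, and the relation between them, are from \cite{EL08}. Conditioning the derivative on the solution is the idea of \cite{EYor}. Lemma \ref{geometry} and the formula for $\overline{T\I}$ can be found in \cite{ELL}. The closest precedent for our treatment of the conditioning is Driver's account \cite{Driver04} of the Elworthy--Yor formula for gradient systems, where the martingale term is removed by orthogonality, using martingale representation. Differentiating Girsanov's formula is Bismut's device \cite{Bismut}.

The last two sections are further uses of the method and are not needed for Theorem \ref{main}. Theorem \ref{allq} extends (\ref{intro}) to every degree. It implies that $\HH^q$ depends only on the Riemannian structure, a fact announced in \cite{EL08} for a sequel which we have not seen. Proposition \ref{closable} recovers the closability theorem of \cite{EL00} for cylindrical forms.

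\medskip
\noindent{\bf Organisation.}

\smallskip
\begin{tabular}{ll}
\S\ref{se-notation}. & Kernels and damped translations.\\
\S\ref{se-ito}. & Special It\^o maps and redundant martingales.\\
\S\ref{se-main}. & The spaces $\HH^1$ and $\HH^2$.\\
\S\ref{se-q}. & The spaces $\HH^q$.\\
\S\ref{se-d}. & Exterior differentiation of $H$-one-forms.\\
Appendix. & Conventions.
\end{tabular}

\section{Kernels and damped translations; Notation}\label{se-notation}

Signs and normalisations agree with \cite{EL08} and are listed in the Appendix.

\medskip
{\bf A.} The tangent space $T_\sigma C_{x_0}$ consists of the continuous vector fields along $\sigma$ which vanish at time $0$. Let $\otimes^q_\epsilon T_\sigma C_{x_0}$ be the space of continuous kernels
\[
Z_{t_1,\dots,t_q}\in T_{\sigma_{t_1}}M\otimes\dots\otimes T_{\sigma_{t_q}}M
\]
vanishing whenever some $t_j=0$, with the supremum norm. A permutation acts on the times and the tensor factors together. The antisymmetric kernels form the subspace $\wedge^q_\epsilon T_\sigma C_{x_0}$. For example
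\[
(v^1\wedge v^2)_{s,t}=\tfrac12\,(v^1_s\otimes v^2_t-v^2_s\otimes v^1_t).
\]
An element of $\wedge^2_\epsilon T_\sigma C_{x_0}$ is determined by its values for $s\le t$.

\medskip
{\bf B.} Stochastic parallel translation defines $\frac D{dt}$ along $\mu$-almost every path. Absolute continuity along a path will always refer to a parallel frame. Let $\RR$ be the curvature operator on $\wedge^2TM$. On vectors and on two-vectors respectively, set
\[
\frac{\D}{dt}=\frac D{dt}+\frac12\Ric,\qquad
\frac{\D^{(2)}}{dt}=\frac D{dt}+\frac12\big(\Ric\otimes\1+\1\otimes\Ric\big)-\RR .
\]
The zero order terms are half the Weitzenb\"ock curvatures. Define $W_t$ and $W^{(2)}_t$ by $\frac{\D}{dt}W_t=0$ and $\frac{\D^{(2)}}{dt}W^{(2)}_t=0$, both starting from the identity. They and their inverses are bounded uniformly in $t$ and $\sigma$. Note that
\begin{equation}\label{WW}
\Big(\frac{\D^{(2)}}{dt}+\RR\Big)(W_t\otimes W_t)=0\qquad\hbox{on }\wedge^2T_{x_0}M .
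\end{equation}

For a square integrable vector field $u$ along $\sigma$ put $\W(u)_t=W_t\int_0^tW_r^{-1}u_r\,dr$. The Bismut tangent space $\HH_\sigma$ is the image of $\W$, with $\|\W(u)\|_{\HH_\sigma}=\|u\|_{L^2}$. Its Hilbert exterior powers $\wedge^q\HH_\sigma$ are continuously included in $\wedge^q_\epsilon T_\sigma C_{x_0}$.

\section{Special It\^o maps and redundant martingales}\label{se-ito}

{\bf A.} Let $X(x):\R^m\to T_xM$ be linear maps, smooth in $x$, such that
\begin{equation}\label{LW}
XX^*=\1,\qquad \nabla_vU=X\,d(X^*U)(v)
\end{equation}
for all vector fields $U$, where $\nabla$ is the Levi-Civita connection. These are the hypotheses of \cite{EL08}. They hold for the tangent projections of an isometric immersion in $\R^m$. Write $X^i=Xe_i$ for the standard basis $e_i$ of $\R^m$.

\begin{lemma}\label{geometry}
For $u,v\in T_xM$:
\begin{enumerate}
\item[(a)] $(\nabla_vX)X^*=0$, and $\sum_i\nabla_{X^i}X^i=0$;
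\item[(b)] $\sum_i\nabla_uX^i\wedge\nabla_vX^i=\RR(u\wedge v)$ \ (the Gauss equation);
\item[(c)] $\sum_i\big(\nabla^2_{X^i,v}X^i+\nabla_{\nabla_vX^i}X^i\big)=-\Ric v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Leibniz's rule in (\ref{LW}) gives $X(\nabla_vX)^*=0$, the adjoint of the first identity in (a). Hence $\sum_i\nabla_{X^i}X^i=\sum_j(\nabla_{f_j}X)X^*f_j=0$, for an orthonormal basis $f_j$ of $T_xM$.

Differentiating the first identity gives $(\nabla^2_{u,v}X)X^*=-\nabla_vX(\nabla_uX)^*$. Antisymmetrise in $u,v$ to get
\[
R(u,v)=\nabla_uX(\nabla_vX)^*-\nabla_vX(\nabla_uX)^*,
\]
which is (b). Differentiating the second gives $\sum_i(\nabla^2_{v,X^i}X^i+\nabla_{\nabla_vX^i}X^i)=0$. So the sum in (c) equals $\sum_iR(X^i,v)X^i=-\Ric v$.
\end{proof}

{\bf B.} Let $B$ be the canonical Brownian motion on $\R^m$, with law $\PP$, and let $H$ be its Cameron--Martin space. The It\^o map $\I$ sends $B$ to the solution from $x_0$ of
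\begin{equation}\label{sde}
dx_t=X(x_t)\circ dB_t .
\end{equation}
By Lemma \ref{geometry}(a) the generator is $\frac12\Delta$, so $\I$ has law $\mu$. For $h\in H$ the Malliavin derivative $v=T\I(h)$ is the solution of the linearised equation, Bismut \cite{Bismut},
\begin{equation}\label{lin}
Dv_t=\nabla_{v_t}X\circ dB_t+X(x_t)\dot h_t\,dt,\qquad v_0=0 .
\end{equation}
In a parallel frame this is a linear equation with bounded coefficients. The suprema of its fundamental solution and of the inverse therefore have all moments. By variation of constants so does the operator norm of $T\I:H\to T_{\I}C_{x_0}$.

A bar will denote integration against the regular conditional probability $\PP(\,\cdot\mid\I=\sigma)$. Under this measure the functions of $\I$, such as $W$, are constants. Since $\|\wedge^qT\I\|\le\|T\I\|^q$, for almost every $\sigma$ we have a bounded operator
\[
\overline{\wedge^qT\I}_\sigma:\wedge^qH\to\wedge^q_\epsilon T_\sigma C_{x_0}.
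\]
By definition $\HH^q_\sigma$ is its image, with the quotient Hilbert norm. (In \cite{EL08} the integral is taken in the projective completion, regarded as a subspace of ours. The values of the kernels are the same, and so is the Hilbert space.)

\medskip
{\bf C.} Consider a martingale $N=\int_0^\cdot\Psi_r\,dB_r$ in a fixed finite dimensional space, where $\Psi$ is progressively measurable and $\int_0^T|\Psi_r|^2dr$ has all moments. Then $\sup_t|N_t|$ has all moments too. Call $N$ \emph{redundant} if $\Psi_rX(x_r)^*=0$. This class is preserved by stopping. It is also preserved by taking the stochastic integral of a continuous adapted process whose supremum has all moments. We write $[N^1,N^2]$ for the tensor valued quadratic covariation.

\begin{lemma}\label{redundant}
If $N,N^1,N^2$ are redundant then, for $s,t\in[0,T]$, almost surely
\[
\overline{N_t}=0,\qquad \overline{N^1_s\otimes N^2_t}=\overline{[N^1,N^2]_{\min(s,t)}} .
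\]
\end{lemma}

\begin{proof}
A coordinate of $N_t$ has the form $\int_0^T\langle\Phi_r,dB_r\rangle$ with $X(x_r)\Phi_r=0$. By $L^2$ approximation with $\Phi\1_{|\Phi|\le k}$ we may suppose that $\Phi$ is bounded. For real $\lambda$, the process $x$ still satisfies (\ref{sde}) when $B$ is replaced by $B-\lambda\int_0^\cdot\Phi_r\,dr$. So Girsanov's theorem and uniqueness in law give, for bounded measurable $f$,
\[
\E\Big[f(\I)\exp\Big(\lambda\int_0^T\langle\Phi_r,dB_r\rangle-\frac{\lambda^2}2\int_0^T|\Phi_r|^2dr\Big)\Big]=\E f(\I).
\]
Differentiate at $\lambda=0$ to obtain the first assertion. For the second, stop $N^1$ at $s$ and $N^2$ at $t$, and apply the first at time $T$ to the redundant martingale
\[
N^1\otimes N^2-[N^1,N^2]=\int_0^\cdot N^1\otimes dN^2+\int_0^\cdot dN^1\otimes N^2 .\qedhere
\]
\end{proof}

\section{The spaces $\HH^1$ and $\HH^2$}\label{se-main}

{\bf A.} The It\^o correction in (\ref{lin}) is half the sum in Lemma \ref{geometry}(c). Thus
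\[
Dv_t=\nabla_{v_t}X\,dB_t-\tfrac12\Ric v_t\,dt+X(x_t)\dot h_t\,dt .
\]
Multiplying by $W_t^{-1}$ removes the Ricci term and gives
\begin{equation}\label{split}
v_t=\W(X\dot h)_t+W_tN_t,\qquad N_t=\int_0^tW_r^{-1}\nabla_{v_r}X\,dB_r .
\end{equation}
By Lemma \ref{geometry}(a) the martingale $N$ is redundant. Hence $\bar v=\overline{T\I}(h)=\W(X\dot h)$.

Since $XX^*=\1$, the map $\overline{T\I}_\sigma:H\to\HH_\sigma$ is a co-isometry, that is, its adjoint is isometric. So $\HH^1_\sigma=\HH_\sigma$ as Hilbert spaces, and $\wedge^q\overline{T\I}_\sigma$ is a co-isometry of $\wedge^qH$ onto $\wedge^q\HH_\sigma$.

\medskip
{\bf B.} The bounded operators $\pathR$ and $Q$ on $\wedge^2_\epsilon T_\sigma C_{x_0}$ are defined by
\begin{align}
\pathR(Z)_{s,t}&=(W_s\otimes W_t)\int_0^{\min(s,t)}(W_r^{-1}\otimes W_r^{-1})\,\RR(Z_{r,r})\,dr,\label{R}\\
Q(G)_{s,t}&=(\1\otimes W_tW_s^{-1})\,W^{(2)}_s\int_0^s(W^{(2)}_r)^{-1}\RR(G_{r,r})\,dr,\qquad s\le t.\label{Q}
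\end{align}
They are two ways of solving one ordinary differential equation. Let $D_\sigma$ consist of those $F\in\wedge^2_\epsilon T_\sigma C_{x_0}$ for which $s\mapsto F_{s,s}$ is absolutely continuous on $[0,T]$, and each $t\mapsto F_{s,t}$ is absolutely continuous on $(s,T]$.

\begin{lemma}\label{ode}
For $Z,G\in\wedge^2_\epsilon T_\sigma C_{x_0}$ put $F=Z-G$. Each of the equations $F=Q(G)$ and $F=\pathR(Z)$ is equivalent to
\begin{equation}\label{system}
F\in D_\sigma,\qquad\Big(\1\otimes\frac{\D}{dt}\Big)F_{s,t}=0\quad(s<t),\qquad
\frac{\D^{(2)}}{ds}F_{s,s}=\RR(G_{s,s}).
\end{equation}
In particular $\1+Q$ and $\1-\pathR$ are inverse to each other.
\end{lemma}

\begin{proof}
The equation in $t$ says that $F_{s,t}=(\1\otimes W_tW_s^{-1})F_{s,s}$. Given this, variation of constants with $W^{(2)}$ turns the equation in $s$ into $F=Q(G)$. That equation can also be written $(\frac{\D^{(2)}}{ds}+\RR)F_{s,s}=\RR(Z_{s,s})$. By (\ref{WW}), variation of constants with $W\otimes W$ turns it into $F=\pathR(Z)$.
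\end{proof}

{\bf C.} We come to the main theorem.

\begin{theorem}[Elworthy--Li \cite{EL08}]\label{main}
For $\mu$-almost every $\sigma$,
\begin{equation}\label{formula}
\overline{\wedge^2T\I}_\sigma=(\1+Q)\wedge^2\overline{T\I}_\sigma\qquad\hbox{on }\wedge^2H,
\end{equation}
and $\HH^2_\sigma$ has each of the following descriptions.
\begin{enumerate}
\item[(i)] It is the set of $u\in D_\sigma$ such that, for some $G\in\wedge^2\HH_\sigma$,
\begin{align*}
\Big(\1\otimes\frac{\D}{dt}\Big)u_{s,t}&=\Big(\1\otimes\frac{\D}{dt}\Big)G_{s,t},\qquad s<t,\\
\frac{\D^{(2)}}{ds}u_{s,s}&=\Big(\Big(\frac{\D}{d\cdot}\otimes\1+\1\otimes\frac{\D}{d\cdot}\Big)G\Big)_{s,s}.
\end{align*}
\item[(ii)] The map $\1+Q$ is an isometry of $\wedge^2\HH_\sigma$ onto $\HH^2_\sigma$.
\item[(iii)] An element $u$ of $\wedge^2_\epsilon T_\sigma C_{x_0}$ lies in $\HH^2_\sigma$ exactly when $u-\pathR(u)\in\wedge^2\HH_\sigma$, and then $\|u\|_{\HH^2_\sigma}=\|u-\pathR(u)\|_{\wedge^2\HH_\sigma}$.
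\end{enumerate}
Consequently the Hilbert space $\HH^2_\sigma$ is the same for all $X$ satisfying (\ref{LW}).
\end{theorem}

\begin{proof}
For $h^j\in H$ write $v^j=T\I(h^j)=\bar v^j+WN^j$ as in (\ref{split}), and set
\begin{align*}
C^{jk}_{s,t}&=(W_s\otimes W_t)[N^j,N^k]_{\min(s,t)}\\
&=(W_s\otimes W_t)\int_0^{\min(s,t)}(W_r^{-1}\otimes W_r^{-1})\sum_i\nabla_{v^j_r}X^i\otimes\nabla_{v^k_r}X^i\,dr .
\end{align*}
By Lemma \ref{redundant},
\begin{equation}\label{cov}
\overline{v^1_s\otimes v^2_t}=\bar v^1_s\otimes\bar v^2_t+\overline{C^{12}_{s,t}},
\end{equation}
and by the Gauss equation, Lemma \ref{geometry}(b),
\begin{equation}\label{skew}
\tfrac12\,(C^{12}-C^{21})=\pathR(v^1\wedge v^2).
\end{equation}
Antisymmetrise (\ref{cov}) in the indices $1,2$. As $\pathR$ is a bounded operator depending only on $\sigma$, it commutes with the bar, and we get
\begin{equation}\label{key}
\overline{v^1\wedge v^2}=\bar v^1\wedge\bar v^2+\pathR\big(\overline{v^1\wedge v^2}\big).
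\end{equation}
Off one null set this holds at all rational times and for all $h^1,h^2$ in an orthonormal basis of $H$. By continuity $(\1-\pathR)\overline{\wedge^2T\I}_\sigma=\wedge^2\overline{T\I}_\sigma$, which is (\ref{formula}) by Lemma \ref{ode}.

Now $\wedge^2\overline{T\I}_\sigma$ is a co-isometry onto $\wedge^2\HH_\sigma$, and $\1+Q$ is invertible with inverse $\1-\pathR$. So (\ref{formula}) gives (ii) and (iii), neither of which involves $X$.

Finally, each $G\in\wedge^2\HH_\sigma$ has the form $G_{s,t}=(W_s\otimes W_t)\int_0^s\!\int_0^tk$ with $k$ square integrable. By Fubini's theorem $\int_0^s\!\int_0^sk$ is absolutely continuous in $s$, with derivative $\int_0^s(k_{s,r}+k_{r,s})\,dr$. Hence $G\in D_\sigma$, and by (\ref{WW}) the right hand side of the second equation in (i) equals $(\frac{\D^{(2)}}{ds}+\RR)G_{s,s}$. The conditions in (i) are therefore (\ref{system}) for $F=u-G$. They say that $u=(\1+Q)G$, so (i) follows from (ii).
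\end{proof}

\section{The spaces $\HH^q$}\label{se-q}

{\bf A.} Extend $\RR$ by zero on symmetric tensors. Then (\ref{R}) defines $\pathR$ on $\otimes^2_\epsilon T_\sigma C_{x_0}$, where it commutes with the transposition. Let $\pathR_{jk}$ denote its action on the $j$th and $k$th slots of $\otimes^q_\epsilon T_\sigma C_{x_0}$. A \emph{matching} of a set is a collection $\pi$, possibly empty, of disjoint pairs of its elements. Summing over the matchings of $\{1,\dots,q\}$, put
\[
\Lambda_q=\sum_\pi(-1)^{|\pi|}\prod_{\{j,k\}\in\pi}\pathR_{jk}.
\]
Thus $\Lambda_2=\1-\pathR$ and $\Lambda_3=\1-\pathR_{12}-\pathR_{13}-\pathR_{23}$. The operator $\Lambda_q$ commutes with permutations, so it preserves $\wedge^q_\epsilon T_\sigma C_{x_0}$.

\medskip
{\bf B.} In higher degrees the classical Wick products take the place of the covariance.

\begin{theorem}\label{allq}
For almost every $\sigma$ the operator $\Lambda_q$ is invertible on $\wedge^q_\epsilon T_\sigma C_{x_0}$, and
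\[
\Lambda_q\,\overline{\wedge^qT\I}_\sigma=\wedge^q\overline{T\I}_\sigma .
\]
Hence $\Lambda_q^{-1}$ is an isometry of $\wedge^q\HH_\sigma$ onto $\HH^q_\sigma$, and $\HH^q_\sigma$ does not depend on $X$.
\end{theorem}

\begin{proof}
For the equivalent norm $\sup e^{-\lambda(t_1+\dots+t_q)}|Z_{t_1,\dots,t_q}|$, formula (\ref{R}) gives $\|\pathR_{jk}\|\le\mathrm{const}/\lambda$. So $\|\Lambda_q-\1\|<1$ for large $\lambda$, and $\Lambda_q$ is invertible.

For $S\subset\{1,\dots,q\}$ define a polynomial by summing over the matchings of $S$:
\[
p_S(y,c)=\sum_\pi(-1)^{|\pi|}\prod_{\{j,k\}\in\pi}c_{jk}\prod_{l\in S\ \mathrm{unmatched}}y_l .
\]
It is affine in each $y_j$. For distinct $j,k\in S$ we have $\partial p_S/\partial y_j=p_{S\setminus\{j\}}$ and $\partial p_S/\partial c_{jk}=-p_{S\setminus\{j,k\}}$. Let $n^1,\dots,n^q$ be real redundant martingales and take $c_{jk}=[n^j,n^k]$. The bracket terms in It\^o's formula cancel, leaving
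\[
dp_S(n,c)=\sum_{j\in S}p_{S\setminus\{j\}}(n,c)\,dn^j .
\]
So $p_S(n,c)$ is redundant unless $S$ is empty. If $a_1,\dots,a_q$ are bounded functions of $\I$, Lemma \ref{redundant} gives
\[
\overline{p_{\{1,\dots,q\}}(a+n_T,c_T)}=\sum_S\overline{p_S(n_T,c_T)}\prod_{l\notin S}a_l=a_1\cdots a_q .
\]

Use the notation of the proof of Theorem \ref{main}. Take for $n^j$ a coordinate of $N^j$ stopped at $t_j$, and for $a_j$ the same coordinate of $W_{t_j}^{-1}\bar v^j_{t_j}$. Applying $W_{t_1}\otimes\dots\otimes W_{t_q}$ we obtain
\[
\sum_\pi(-1)^{|\pi|}\;\overline{\bigotimes_{\{j<k\}\in\pi}C^{jk}\otimes\bigotimes_{l\ \mathrm{unmatched}}v^l}=\bar v^1\otimes\dots\otimes\bar v^q,
\]
where each factor occupies the slots named by its indices. Now apply $\Alt$. The result is unchanged if we first antisymmetrise in each pair of $\pi$, and by (\ref{skew}) this replaces $C^{jk}$ by $\pathR(v^j\otimes v^k)$. Therefore
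\[
\Lambda_q\,\overline{v^1\wedge\dots\wedge v^q}=\bar v^1\wedge\dots\wedge\bar v^q .
\]
The assertions follow from this just as (ii) followed from (\ref{key}).
\end{proof}

\section{Exterior differentiation of $H$-one-forms}\label{se-d}

{\bf A.} A smooth cylindrical one-form $\phi$ is a finite sum of forms $g_1\,dg_2$, where $g_1,g_2$ are smooth functions of finitely many values of the path. It restricts to a bounded section of $\HH^*$. By Theorem \ref{main}(ii), $d\phi$ restricts to a bounded section of $(\HH^2)^*$. Write $L^2\Gamma$ for square integrable sections. As in \cite{EL00} we integrate by parts on Wiener space. Lemma \ref{redundant} then shows directly that the resulting divergence lies in $\HH$.

\begin{proposition}[Elworthy--Li \cite{EL00}]\label{closable}
On smooth cylindrical one-forms, $d$ is closable as an operator from $L^2\Gamma\HH^*$ to $L^2\Gamma(\HH^2)^*$.
\end{proposition}

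\begin{proof}
Fix $h^1,h^2\in H$ and a smooth cylindrical function $f$. Let $\partial_j$ be the Malliavin derivative along $h^j$. Since $\partial_1$ and $\partial_2$ commute, $2d\phi(v^1\wedge v^2)=\partial_1[\phi(v^2)]-\partial_2[\phi(v^1)]$. Gaussian integration by parts gives
\begin{equation}\label{parts}
2\int f\,d\phi\big(\overline{v^1\wedge v^2}\big)\,d\mu=\int\phi\big(\overline{\eta^1v^2}-\overline{\eta^2v^1}\big)\,d\mu,
\end{equation}
where $\eta^j=f(\I)\int_0^T\langle\dot h^j,dB\rangle-df(v^j)$.

The integral in $\eta^j$ is the sum of $\int_0^T\langle X\dot h^j,X\,dB\rangle$ and $\int_0^T\langle(\1-X^*X)\dot h^j,dB\rangle$. The first is an It\^o integral along $x$, and so a function of $\I$. The second is the final value of a redundant martingale. Using also (\ref{split}) in $df(v^j)$, we see that $\eta^j$ is a finite sum of terms $g$ and $g\,n_T$. Here $g$ is a function of $\I$ with all moments and $n=\int_0^\cdot\langle\Phi,dB\rangle$ is redundant. For $v=T\I(h)$, Lemma \ref{redundant} and (\ref{split}) give
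\[
\overline{g\,v}=g\,\W(X\dot h),\qquad \overline{g\,n_T\,v}=g\,\W\big(\overline{(\nabla_vX)\Phi}\big).
\]
Both belong to $L^2\Gamma\HH$. So the right hand side of (\ref{parts}) is continuous in $\phi$ for the norm of $L^2\Gamma\HH^*$.

If $\phi_k\to0$ and $d\phi_k\to\psi$ in $L^2$, it follows that $\int f\,\psi(\overline{v^1\wedge v^2})\,d\mu=0$ for every $f$. Thus $\psi(\overline{v^1\wedge v^2})=0$ almost surely. As $h^1,h^2$ run over a basis of $H$, these two-vectors span a dense subspace of $\HH^2_\sigma$. Hence $\psi=0$.
\end{proof}

{\bf B.} Let $\bar d^1$ be the closure. It is densely defined, because cylindrical one-forms separate the sections of $\HH$. Let $\bar d^0$ be the closure of $d$ on smooth cylindrical functions, Driver \cite{Driver92}. Its image is closed, by the Poincar\'e inequality of Fang \cite{Fang}. Taking limits in $ddf=0$ shows that this image lies in $\ker\bar d^1$. Orthogonal complements now give the Hodge decomposition of \cite{EL00,EL08}:
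\[
L^2\Gamma\HH^*=\Image\bar d^0\;\oplus\;\operatorname{cl}\big(\Image(\bar d^1)^*\big)\;\oplus\;\big(\ker\bar d^1\cap\ker(\bar d^0)^*\big).
\]

\section*{Appendix. Conventions}

Exterior powers are subspaces of tensor powers, with the induced inner product in the Hilbert case. We write $u_1\wedge\dots\wedge u_q=\Alt(u_1\otimes\dots\otimes u_q)$, where $\Alt$ is the signed average over permutations. Accordingly
\[
2\,d(g_1\,dg_2)(u\wedge v)=dg_1(u)\,dg_2(v)-dg_1(v)\,dg_2(u).
\]
The curvature tensor is $R(u,v)=\nabla^2_{u,v}-\nabla^2_{v,u}$, and for an orthonormal basis $f_j$,
\[
\Ric v=\sum_jR(v,f_j)f_j,\qquad
\langle\RR(u\wedge v),a\otimes b\rangle=\tfrac12\langle R(u,v)b,a\rangle .
\]
On the unit sphere $\RR$ is the identity.

\end{document}
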